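\documentclass[11pt]{article}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Leray--Hopf nonuniqueness for the forced fractional Navier--Stokes equations below the J.~L.~Lions exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Khor, Miao and Su: for every $\alpha\in(1/2,5/4)$, some self-similar force drives two different Leray--Hopf solutions of the three-dimensional fractional Navier--Stokes equations from rest. In place of Vishik's vortex we use a swirling ring with Gaussian cross-section, whose instability follows from the Perron--Frobenius theorem. The second solution is a power series.
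\end{abstract}

\section{Introduction}

Let $\Lambda=(-\Delta)^{1/2}$ and fix $\alpha\in(1/2,5/4)$. We study the following problem on $\R^3$:
\begin{equation}\label{e:ns}
\del_t u+u\cdot\nabla u+\nabla p+\Lambda^{2\alpha}u=f,\qquad \dv u=0,\qquad u|_{t=0}=0 .
\end{equation}
Write $L^q_TX$ for $L^q(0,T;X(\R^3))$, and let $f\in L^1_TL^2$. A weak solution $u\in L^\infty_TL^2\cap L^2_TH^\alpha$ is called Leray--Hopf if $\|u(t)\|_{L^2}\to0$ as $t\to0$ and it obeys the energy inequality
\begin{equation}\label{e:energy}
\tfrac12\|u(t)\|_{L^2}^2+\int_s^t\|\Lambda^\alpha u\|_{L^2}^2\dd t'\le\tfrac12\|u(s)\|_{L^2}^2+\int_s^t\langle f,u\rangle\dd t' .
\end{equation}
Our solutions will satisfy \eqref{e:energy} with equality for all $0\le s\le t\le T$.

Uniqueness holds when the exponent is at least $5/4$, by Lions \cite{Lions}. Nonuniqueness was proved for $\alpha=1$ by Albritton--Bru\'e--Colombo \cite{ABC}, and for all $\alpha\in(1/2,5/4)$ by Khor--Miao--Su \cite{KMS}. Both papers follow the programme of Jia--\v Sver\'ak \cite{JS} and use the similarity variables
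\begin{equation}\label{e:variables}
\xi=\frac x{t^{1/2\alpha}},\quad \tau=\log t,\quad u=t^{\frac1{2\alpha}-1}U(\xi,\tau),\quad f=t^{\frac1{2\alpha}-2}F(\xi,\tau).
\end{equation}
With $\PP$ the Leray projector, the equation for a divergence-free $U$ is
\begin{equation}\label{e:ss}
\del_\tau U+AU+\PP(U\cdot\nabla U)=\PP F,\qquad A:=\frac1{2\alpha}-1-\frac1{2\alpha}\xi\cdot\nabla+\Lambda^{2\alpha}.
\end{equation}
Every divergence-free $\bar U\in C_c^\infty$ is a steady state for a suitable $F$. The linearisation at $\bar U$ is $\del_\tau+A+B_{\bar U}$, where
\[
B_{\bar U}W:=\PP(\bar U\cdot\nabla W+W\cdot\nabla\bar U).
\]

The hard part is to find an unstable $\bar U$. In \cite{ABC,KMS} one starts from Vishik's unstable vortex for the planar Euler equations \cite{Vishik}, carries its eigenvalue to a three-dimensional Euler ring, and then carries it to \eqref{e:ss} through an inviscid limit. The first of these steps was simplified by Castro--Faraco--Mengual--Solera \cite{CFMS}. We do not use the Euler equations at all, and prove the following directly. All function spaces are real unless stated otherwise.

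\begin{prop}\label{p:unstable}
There are a divergence-free field $\bar U\in C_c^\infty(\R^3;\R^3)$, a real number $\lambda\ge1$ and a nonzero $\eta\in H^3$ such that
\[
\eta+(\lambda+A)^{-1}B_{\bar U}\eta=0 .
\]
\end{prop}

The resolvent here is given explicitly in Section~\ref{s:linear}. Up to a dilation and a cutoff, $\bar U$ is the pure swirl
\[
\beta\,\ee^{-((r-R)^2+z^2)/2}\,e_\theta,\qquad R\gg1,
\]
in cylindrical coordinates. Axisymmetric perturbations of a pure swirl are not transported by it, and the viscous eigenvalue problem reduces to one for a scalar operator $K_R$, with $\beta^{-2}$ as the spectral parameter. As $R\to\infty$, this operator converges in norm to a compact operator $K$ on the plane. The key observation is that, for a Gaussian cross-section, \emph{$K$ has a nonnegative kernel in Fourier--Bessel variables}. Its spectral radius is therefore a simple eigenvalue, which survives for large $R$.

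Since $\lambda$ is real, the second solution can be taken to be a power series in $\ee^{\lambda\tau}$. This requires no growth bound for the linearised semigroup and no information on its complex or essential spectrum. We obtain the main theorem of \cite{KMS}, with our profile in place of the large multiple of the ring of \cite{ABC} that is used there.

\begin{thm}\label{t:main}
Let $\alpha\in(1/2,5/4)$, let $\bar U\in C_c^\infty$ be as in Proposition~\ref{p:unstable}, and set
\[
F:=A\bar U+\bar U\cdot\nabla\bar U,\qquad f(x,t):=t^{\frac1{2\alpha}-2}F(\xi).
\]
Then $\bar u=t^{\frac1{2\alpha}-1}\bar U(\xi)$ and $u=t^{\frac1{2\alpha}-1}U(\xi,\tau)$, with $U$ the series \eqref{e:series}, are distinct Leray--Hopf solutions of \eqref{e:ns} on $[0,T]$, where $T=1$. Both lie in $L^\infty_TL^{\frac3{2\alpha-1}}\subset L^\infty_TL^{\frac3{2\alpha-1},\infty}$. For all real $k\ge0$, integers $j\ge0$, $p\in[2,\infty]$ and $t\in(0,1]$,
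\begin{multline}\label{e:scaling}
t^{k/2}\|\Lambda^{k\alpha}\bar u(t)\|_{L^p}+t^{k/2}\|\Lambda^{k\alpha}u(t)\|_{L^p}\\
+t^{j+1+k/2}\|\Lambda^{k\alpha}\del_t^jf(t)\|_{L^p}\lesssim_{k,j}t^{\frac{p+3}{2\alpha p}-1}.
\end{multline}
\end{thm}

\begin{rem}
The bound $\alpha>1/2$ makes the resolvent gain more than one derivative (Lemma~\ref{l:resolvent}), and $\alpha<5/4$ places the solutions in the energy class. Apart from textbook analysis, the proof quotes only the Perron--Frobenius theorem, the stability of a simple eigenvalue, and Weber's integral for Bessel functions. Each is stated where it is used.
\end{rem}

\begin{rem}
Several ingredients are borrowed. Letting the radius of a ring tend to infinity to reach a planar problem is an idea of \cite{ABC}, where the ring has no swirl. The mechanism here is Rayleigh's centrifugal instability \cite{Rayleigh}. Treating the amplitude as the eigenvalue and appealing to positivity goes back to Velte \cite{Velte} and Yudovich \cite{Yudovich}, for flow between rotating cylinders, where the positivity is in the physical radial variable. The coupling of neighbouring modes in \eqref{e:K-coeff} recalls Meshalkin--Sinai \cite{MeSi}. Expanding an unstable trajectory in exponentials is Lyapunov's first method; see \cite{CFL} for a modern form.

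If the force need not be self-similar, Section~\ref{s:nonlinear} can be shortened further by Golovkin's trick, as in Dolce--Mescolini \cite{DM} and Mengual--Solera \cite{MS}. Indeed, both fields $\bar U\pm\ee^{\lambda\tau}\eta$ solve \eqref{e:ss} with force $F+\ee^{2\lambda\tau}\eta\cdot\nabla\eta$. We use the series in order to keep the force of \cite{KMS}.
\end{rem}

\begin{rem}
For $\alpha=1$, nonuniqueness has recently been obtained without a force, from singular initial data. There are computer-assisted proofs by Hou--Wang--Yang \cite{HWY} and Cadiot--Ionescu--Jia--Palasek \cite{CIJP}, and an analytic one by Hou--Qin--Song--Zhang \cite{HQSZ}; see \cite{CIJP} for further references. The paper \cite{HQSZ} also exploits the centrifugal instability of Gaussian swirls. Those swirls are centred on the axis, evolve in time and form an infinite cascade, and their growth comes from a variational problem for an inviscid column.
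\end{rem}

\section{Linear instability}\label{s:linear}

We begin with the resolvent of $A$. The operator $D:=\xi\cdot\nabla+\frac32$ generates the unitary dilations $\ee^{\tau D}h=\ee^{3\tau/2}h(\ee^\tau\cdot)$ of $L^2(\R^3)$, and $[\Lambda^{2\alpha},D]=2\alpha\Lambda^{2\alpha}$. Hence, for $0<\epsilon\le1$, the equation $\del_\tau U+\Lambda^{2\alpha}U-\epsilon DU=0$ is solved by the contraction semigroup
\[
S_\epsilon(\tau):=\ee^{-\sigma(\tau)\Lambda^{2\alpha}}\ee^{\epsilon\tau D},\qquad \sigma(\tau):=\int_0^\tau\ee^{-2\alpha\epsilon t}\dd t .
\]
For $\zeta\ge1$, its resolvent
\[
G_\epsilon(\zeta):=(\zeta+\Lambda^{2\alpha}-\epsilon D)^{-1}=\int_0^\infty\ee^{-\zeta\tau}S_\epsilon(\tau)\dd\tau
\]
is a contraction on $L^2$ that commutes with $\PP$, with rotations and with reflections. In this notation, for $\lambda\ge1$,
\[
\RR_\lambda:=(\lambda+A)^{-1}=G_{1/2\alpha}(\lambda+\kappa),\qquad \kappa:=\frac5{4\alpha}-1\in\Big(0,\frac32\Big).
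\]

\begin{lem}\label{l:resolvent}
Let $\delta:=\alpha-\frac12$ and $s\ge0$. Uniformly in $\epsilon\in(0,1]$ and $\zeta\ge1$,
\[
\|G_\epsilon(\zeta)\|_{H^s\to H^{s+1+\delta}}\lesssim_s\zeta^{-\delta/2\alpha}.
\]
\end{lem}

\begin{proof}
We have $\sigma(\tau)\ge\ee^{-2\alpha}\min(\tau,1)$. For $\tau\le1$, the dilation is bounded on $H^s$, and the multiplier gains $1+\delta$ derivatives at the cost of $\tau^{-(1+\delta)/2\alpha}$. For $\tau\ge1$, the dilation is an isometry of $L^2$, and the multiplier is bounded from $L^2$ to $H^{s+1+\delta}$. As $1+\delta=2\alpha-\delta$, this gives
$\|S_\epsilon(\tau)\|_{H^s\to H^{s+1+\delta}}\lesssim_s1+\tau^{-1+\delta/2\alpha}$.
Now integrate against $\ee^{-\zeta\tau}$.
\end{proof}

Next we set up the ring. Let $(r,\theta,z)$ be cylindrical coordinates for $\xi$, let $R\ge3$, and put $y=(y_1,y_2):=(r-R,z)$. To a planar field $f=f_1e_1+f_2e_2+f_3e_3\in L^2(\R^2;\R^3)$ we associate the axisymmetric field
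\[
\iota_Rf:=(2\pi r)^{-1/2}\big(f_1(y)e_r+f_2(y)e_z+f_3(y)e_\theta\big).
\]
This is a contraction onto the axisymmetric fields in $L^2(\R^3;\R^3)$. Its adjoint is the isometry $\iota_R^*u=(2\pi r)^{1/2}(u_r,u_z,u_\theta)$, extended by zero to $y_1\le-R$, and $\iota_R\iota_R^*=I$. Define
\[
\GG_R:=\iota_R^*\,G_\epsilon(1)\,\PP\,\iota_R,\qquad \epsilon:=R^{-2}.
\]
Reflection in a plane containing the axis acts on axisymmetric fields by changing the sign of $u_\theta$. Therefore $\GG_R$ preserves both the fields with $f_3=0$ and the fields with $f_1=f_2=0$.

Fix a radial $\chi\in C_c^\infty(\{|y|<1/2\})$ equal to $1$ near the origin. For $\beta>0$, let
\[
g(y):=\ee^{-|y|^2/2},\qquad g_R(y):=\chi(y/R)g(y),\qquad V:=\beta g_R(y)e_\theta .
\]
The field $V$ is smooth, compactly supported and divergence-free. For axisymmetric $\eta$, the identities $\del_\theta e_r=e_\theta$ and $\del_\theta e_\theta=-e_r$ give
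\[
V\cdot\nabla\eta+\eta\cdot\nabla V=-\frac{2\beta g_R}r\eta_\theta\,e_r+\beta\Big(\eta_r\del_rg_R+\eta_z\del_zg_R+\frac{g_R}r\eta_r\Big)e_\theta .
\]
Setting $a_R:=Rg_R/r$ and $b_R:=-(\del_1g_R+g_R/r,\ \del_2g_R,\ 0)$, we can write this as
\begin{equation}\label{e:B}
B_V\iota_Rf=-\PP\iota_R\Big(\frac{2\beta}Ra_Rf_3\,e_1+\beta(b_R\cdot f)\,e_3\Big).
\end{equation}
So swirl drives a radial force, and meridional motion drives swirl. One round of this feedback is described by the scalar operator
\begin{equation}\label{e:KR}
K_Rh:=a_R\,e_3\cdot\GG_R\Big[\big(b_R\cdot\GG_R(he_1)\big)e_3\Big].
\end{equation}
By the symmetry $z\mapsto-z$, it maps the space
\[
E:=\{h\in L^2(\R^2;\R):h\text{ is even in }y_2\}
\]
to itself.

\begin{lem}\label{l:reduction}
If $K_R$ has an eigenvalue $\mu>0$ on $E$ for some $R\ge3$, then Proposition~\ref{p:unstable} holds.
\end{lem}

\begin{proof}
Let $K_Rh=\mu h$ with $h\ne0$, and choose $\beta$ so that $2\beta^2\mu=R$. Put
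\[
v:=\GG_R(he_1),\qquad w:=\beta\,\GG_R\big[(b_R\cdot v)e_3\big],\qquad \eta_0:=\iota_R(v+w).
\]
Then $v_3=w_1=w_2=0$, and $\frac{2\beta}Ra_Rw_3=\frac{2\beta^2}RK_Rh=h$. In particular $\eta_0\neq0$. By \eqref{e:B},
\begin{equation}\label{e:eta0}
\eta_0=G_\epsilon(1)\PP\iota_R\big(he_1+\beta(b_R\cdot v)e_3\big)=-G_\epsilon(1)B_V\eta_0 .
\end{equation}
Lemma~\ref{l:resolvent} gives $\eta_0\in H^{1+\delta}$. Since $B_V$ loses one derivative and $G_\epsilon(1)$ gains $1+\delta$, iterating \eqref{e:eta0} gives $\eta_0\in H^3$.

It remains to rescale. The dilation $W\mapsto W(\cdot/\ell)$ commutes with $D$ and $\PP$, and conjugates $G_\epsilon(1)$ to $\ell^{-2\alpha}G_{\ell^{-2\alpha}\epsilon}(\ell^{-2\alpha})$. Take $\ell^{2\alpha}=2\alpha\epsilon$ and
\[
\bar U:=\ell^{1-2\alpha}V(\cdot/\ell),\qquad \eta:=\eta_0(\cdot/\ell),\qquad \lambda:=\frac{R^2}{2\alpha}-\kappa\ge1 .
\]
Then \eqref{e:eta0} becomes $\eta+\RR_\lambda B_{\bar U}\eta=0$.
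\end{proof}

We now turn to the limiting operator. On $\R^2$, let $G_0:=(1+\Lambda^{2\alpha})^{-1}$ and $\GG:=G_0\PP$. Here $\PP$ acts as the planar Leray projector on $(f_1,f_2)$ and as the identity on $f_3$. As $R\to\infty$, we have
\begin{equation}\label{e:coeff-limit}
a_R\to g,\qquad b_R\to-\nabla g=gy\qquad\text{uniformly on }\R^2,
\end{equation}
where $y$ is identified with $(y_1,y_2,0)$. The expected limit of \eqref{e:KR} is thus
\[
Kh:=g\,G_0\big[\,g\;y\cdot\PP\big((G_0h)e_1\big)\big].
\]
This operator also preserves $E$. It is compact, because $gy$ is bounded and $gG_0$ is compact.

We will use the following form of the Perron--Frobenius theorem; see \cite{dP} and \cite[Ch.~V, \S\S5--6]{Schaefer}.
\begin{quote}
\emph{Let $X$ be a $\sigma$-finite measure space with $\dim L^2(X)>1$, and let $K$ be a compact operator on $L^2(X)$ that preserves nonnegativity. Suppose that $K$ is irreducible: if $L^2(Y)$ is invariant, then $Y$ or $X\setminus Y$ is null. Then the spectral radius of $K$ is positive and is an algebraically simple eigenvalue.}
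\end{quote}

\begin{lem}\label{l:planar}
The operator $K:E\to E$ has an algebraically simple eigenvalue $\mu>0$.
\end{lem}

\begin{proof}
Let $(\rho,\phi)$ be polar coordinates for $y$, and let $E_0\subset E$ consist of the functions with zero mean on almost every circle $\rho=\text{const}$. A divergence-free field has no flux through these circles, and $g$ and $G_0$ commute with rotations. Hence $KE\subset E_0$. All generalised eigenvectors for nonzero eigenvalues then lie in $E_0$, so it suffices to work there.

By Fourier series in $\phi$ and the Hankel transform in $\rho$, the formula
\[
h=\sum_{n\ge1}\int_0^\infty c_n(q)\,\psi_{n,q}\,q\dd q,\qquad \psi_{n,q}:=J_n(q\rho)\cos n\phi,
\]
identifies $E_0$ with $L^2(X)$, where $X=\{1,2,\dots\}\times(0,\infty)$ carries the counting measure times $q\dd q$. We compute each factor of $K$ in terms of the coefficients $c$.

First, $-\Delta\psi_{n,q}=q^2\psi_{n,q}$, so $G_0$ is multiplication by $(1+q^{2\alpha})^{-1}$.

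Second, multiplication by $g$ acts on $c_n$ as an integral operator $M_n$. By Weber's integral \cite[\S13.31]{Watson}, its kernel is
\[
\int_0^\infty\ee^{-\rho^2/2}J_n(q\rho)J_n(q'\rho)\,\rho\dd\rho=\ee^{-(q^2+q'^2)/2}I_n(qq').
\]
This is strictly positive, since the modified Bessel function $I_n$ is a power series with nonnegative coefficients.

Third, $\PP(he_1)=(\del_2,-\del_1,0)\,\del_2\Delta^{-1}h$ and $\del_\phi=y_1\del_2-y_2\del_1$, so
\[
y\cdot\PP(he_1)=-\del_\phi\del_2(-\Delta)^{-1}h .
\]
Apply $\del_2$ to the generating function
\[
\ee^{\ii q(y_2\cos\vartheta-y_1\sin\vartheta)}=\sum_{n\in\mathbb Z}J_n(q\rho)\ee^{\ii n(\phi-\vartheta)},
\]
compare Fourier coefficients in $\vartheta$, and take real parts. The result is
\[
\del_2\psi_{n,q}=-\frac q2\Big(J_{n+1}(q\rho)\sin(n+1)\phi+J_{n-1}(q\rho)\sin(n-1)\phi\Big),
\]
and hence
\[
-\del_\phi\del_2\psi_{n,q}=\frac q2\Big((n+1)\psi_{n+1,q}+(n-1)\psi_{n-1,q}\Big).
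\]

Combining the three computations, for $c$ with compact support in $X$ we find
\begin{equation}\label{e:K-coeff}
(Kc)_n=\frac n2\,M_n\,\frac1{1+q^{2\alpha}}\,M_n\Big[\frac{c_{n-1}+c_{n+1}}{q\,(1+q^{2\alpha})}\Big],\qquad c_0:=0 .
\end{equation}
Every factor is positive, so by density $K$ preserves nonnegativity. Suppose that $c\ge0$ and $c_m\not\equiv0$. Applying \eqref{e:K-coeff} to a truncation of $c$ shows that $(Kc)_n>0$ almost everywhere whenever $n\ge1$ and $|n-m|=1$. By iteration, for every $n\geq1$ there is a $j$ such that $(K^jc)_n>0$ almost everywhere. Thus $K$ is irreducible, and the Perron--Frobenius theorem applies.
\end{proof}

\begin{lem}\label{l:limit}
If $a$ is continuous on $\R^2$ and vanishes at infinity, then $\|a(\GG_R-\GG)\|_{L^2\to L^2}\to0$ as $R\to\infty$. Consequently $K_R\to K$ in operator norm.
\end{lem}

\begin{proof}
The second claim follows from the first, together with \eqref{e:KR}, \eqref{e:coeff-limit} and $\|\GG_R\|\le1$. We prove the first in two steps.

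\emph{Step 1: test functions.} Let $\varphi\in C_c^\infty(\R^2;\R^3)$. For large $R$, the formulas for the divergence and the vector Laplacian in cylindrical coordinates give
\begin{align}
\dv\iota_R\varphi&=(2\pi r)^{-1/2}\Big(\del_1\varphi_1+\del_2\varphi_2+\frac{\varphi_1}{2r}\Big),\label{e:div}\\
\Delta\iota_R\varphi&=\iota_R\Big(\Delta\varphi+\frac1{4r^2}(-3\varphi_1,\varphi_2,-3\varphi_3)\Big).\label{e:lap}
\end{align}
Write $Q=(1-\Delta)^{-1}$ in either dimension; its spectrum is $[0,1]$. By \eqref{e:lap}, $Q\iota_Rf-\iota_RQf\to0$ in $L^2$ when $f=(1-\Delta)\varphi$, and so by density for every $f\in L^2$. The same then holds for polynomials in $Q$. By the Weierstrass theorem, it holds for $m(Q)$ whenever $m\in C([0,1])$. Take $m(s)=s^{2-\alpha}(1-s)^\alpha$, so that $\Lambda^{2\alpha}=m(Q)(1-\Delta)^2$, and let
\[
\Phi_R:=\iota_R\big((R/r)^{1/2}\varphi\big).
\]
Since $(R/r)^{1/2}\varphi\to\varphi$ in $C_c^\infty$, two applications of \eqref{e:lap} give $(1-\Delta)^2\Phi_R=\iota_R(1-\Delta)^2\varphi+o(1)$ in $L^2$. Also $\|\epsilon D\Phi_R\|_{L^2}\lesssim\epsilon R=R^{-1}$. Therefore
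\begin{equation}\label{e:test}
(1+\Lambda^{2\alpha}+\epsilon D)\Phi_R=\iota_R(1+\Lambda^{2\alpha})\varphi+o(1)\quad\text{in }L^2(\R^3).
\end{equation}

\emph{Step 2: compactness.} Let $\|f_R\|_{L^2}\le1$ along a sequence $R\to\infty$. It is enough to show that $a(\GG_R-\GG)f_R\to0$ along a subsequence. By Lemma~\ref{l:resolvent}, the fields $u_R:=G_\epsilon(1)\PP\iota_Rf_R$ are bounded in $H^1(\R^3)$. So $v_R:=\iota_R^*u_R=\GG_Rf_R$ is bounded in $L^2(\R^2)$, and in $H^1$ of each fixed ball once $R$ is large. Passing to a subsequence, $f_R\rightharpoonup f$ and $v_R\rightharpoonup v$ weakly in $L^2$, and $v_R\to v$ in $L^2_{\mathrm{loc}}$ by Rellich's theorem. Since $\dv u_R=0$, \eqref{e:div} gives $\del_1v_1+\del_2v_2=0$.

Now let $\varphi$ be a test field with $\del_1\varphi_1+\del_2\varphi_2=0$. Then $\dv\Phi_R=0$ by \eqref{e:div}. Testing the equation for $u_R$ against $\Phi_R$ gives
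\[
\big\langle u_R,(1+\Lambda^{2\alpha}+\epsilon D)\Phi_R\big\rangle=\big\langle f_R,(R/r)^{1/2}\varphi\big\rangle ,
\]
and by \eqref{e:test} the limit of this identity is $\langle v,(1+\Lambda^{2\alpha})\varphi\rangle=\langle f,\varphi\rangle$. Thus $1+\Lambda^{2\alpha}$ annihilates the third component and the planar curl of the divergence-free $L^2$ field $v-\GG f$. Taking Fourier transforms, $v=\GG f$.

Rellich's theorem also gives $\GG f_R\to\GG f$ in $L^2_{\mathrm{loc}}$. So $(\GG_R-\GG)f_R$ is bounded in $L^2$ and tends to zero locally. After multiplication by $a$, it tends to zero in $L^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:unstable}]
An isolated, algebraically simple eigenvalue is stable under norm convergence: every small enough disc centred at it eventually contains exactly one point of the perturbed spectrum, and that point is an eigenvalue \cite[Ch.~IV, \S3.5]{Kato}. Apply this on the complexification of $E$, using Lemmas~\ref{l:planar} and~\ref{l:limit}. For large $R$, the operator $K_R$ has exactly one eigenvalue near $\mu$. Since $K_R$ is real, its spectrum is symmetric under conjugation. This eigenvalue is therefore real and positive, and has a real eigenfunction. Lemma~\ref{l:reduction} finishes the proof.
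\end{proof}

\section{Nonlinear construction}\label{s:nonlinear}

\subsection{The resolvent of the linearised operator}

Fix $\bar U$ from Proposition~\ref{p:unstable} and write $B=B_{\bar U}$. We first choose an eigenvalue none of whose higher multiples is an eigenvalue.

\begin{lem}\label{l:nonresonant}
There are $\lambda\ge1$ and a nonzero $\eta\in H^3$ with $\eta+\RR_\lambda B\eta=0$, such that the operators $I+\RR_{n\lambda}B$, $n\ge2$, have uniformly bounded inverses on $H^3$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of $\nu\ge1$ for which $I+\RR_\nu B$ is not injective on $H^3$. It is nonempty by Proposition~\ref{p:unstable}. It is bounded, because Lemma~\ref{l:resolvent} gives
\begin{equation}\label{e:small}
\|\RR_\nu B\|_{H^3\to H^3}\lesssim\nu^{-\delta/2\alpha}.
\end{equation}
Choose $\lambda\in\Sigma$ with $2\lambda>\sup\Sigma$.

As $\bar U$ has compact support, $B:H^3\to H^{2-\delta}$ is compact. By Lemma~\ref{l:resolvent}, $\RR_\nu B$ is then compact on $H^3$. For $n\ge2$ we have $n\lambda\notin\Sigma$, so $I+\RR_{n\lambda}B$ is invertible by the Fredholm alternative. By \eqref{e:small}, all but finitely many of the inverses have norm at most $2$.
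\end{proof}

\subsection{Nonuniqueness}

With $\lambda$ and $\eta$ from Lemma~\ref{l:nonresonant}, we seek a solution of \eqref{e:ss} of the form
\begin{equation}\label{e:series}
U=\bar U+\sum_{n\ge1}\ee^{n\lambda\tau}W_n,\qquad W_1=\eta,\qquad \tau\le0 .
\end{equation}
The coefficient of $\ee^{n\lambda\tau}$ in \eqref{e:ss} vanishes provided that
\begin{equation}\label{e:recursion}
W_n=-\RR_{n\lambda}(BW_n+N_n),\qquad N_n:=\sum_{m=1}^{n-1}\PP(W_m\cdot\nabla W_{n-m}).
\end{equation}
For $n=1$ this is the equation for $\eta$. For $n\ge2$ it determines $W_n=-(I+\RR_{n\lambda}B)^{-1}\RR_{n\lambda}N_n\in H^3$ recursively. Each $W_n$ is divergence-free by \eqref{e:recursion}.

\begin{prop}\label{p:series}
If $\eta$ is normalised to be small enough in $H^3$, then $\Theta_s:=\sum_{n\ge1}\|W_n\|_{H^s}$ is finite for every $s$.
\end{prop}

\begin{proof}
Since $H^2(\R^3)$ is an algebra, Lemmas~\ref{l:resolvent} and~\ref{l:nonresonant} provide a constant $C$, independent of $n$ and of the normalisation of $\eta$, with
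\[
\|W_n\|_{H^3}\le C\sum_{m=1}^{n-1}\|W_m\|_{H^3}\|W_{n-m}\|_{H^3},\qquad n\ge2 .
\]
The partial sums $p_N=\sum_{n\le N}\|W_n\|_{H^3}$ thus satisfy $p_N\le\|\eta\|_{H^3}+Cp_{N-1}^2$. If $\|\eta\|_{H^3}\le1/(4C)$, induction gives $p_N\le1/(2C)$ for all $N$, so $\Theta_3<\infty$.

For $s\ge3$, the space $H^{s-1}$ is an algebra, and the $\RR_{n\lambda}$ are uniformly bounded from $H^{s-1}$ to $H^{s+\delta}$. Summing \eqref{e:recursion} over $n$ gives $\Theta_{s+\delta}\lesssim_s\Theta_s+\Theta_s^2$, and the claim follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:series}, the series \eqref{e:series} converges absolutely in every $H^s$, uniformly for $\tau\le0$. Multiplying \eqref{e:recursion} by $\ee^{n\lambda\tau}$, applying $n\lambda+A$ and summing shows that $U$ solves \eqref{e:ss} in distributions, with the same force $F$ as $\bar U$. The two solutions differ, because $\eta\neq0$ and
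\[
\|U(\tau)-\bar U-\ee^{\lambda\tau}\eta\|_{H^3}\le\Theta_3\,\ee^{2\lambda\tau}.
\]

Next we prove \eqref{e:scaling}. The profile $F$ belongs to $C_c^\infty+\Lambda^{2\alpha}C_c^\infty$. This space lies in every $H^s$, and it is preserved by $\xi\cdot\nabla$ because $[\Lambda^{2\alpha},D]=2\alpha\Lambda^{2\alpha}$. Hence $\del_t^jf=t^{\frac1{2\alpha}-2-j}F_j(\xi)$ with $F_j$ in every $H^s$. The profiles $\bar U$, $U(\tau)$ and $F_j$ are thus bounded in every $H^s$, uniformly in $\tau\le0$. The embedding $H^2\subset L^p$ and the change of variables \eqref{e:variables} now give \eqref{e:scaling}. For $k=0$ and $p=\frac3{2\alpha-1}\in(2,\infty)$ the exponent in \eqref{e:scaling} is zero, which is the borderline bound.

Finally, taking $p=2$ in \eqref{e:scaling} gives
\[
\|u(t)\|_{L^2}\lesssim t^{\kappa},\qquad \|\Lambda^\alpha u(t)\|_{L^2}^2\lesssim t^{2\kappa-1},\qquad \|f(t)\|_{L^2}\lesssim t^{\kappa-1},
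\]
where $\kappa=\frac5{4\alpha}-1>0$. So $u\in C([0,1];L^2)\cap L^2_TH^\alpha$ with $u(0)=0$, and $f\in L^1_TL^2$. For $t>0$, the field $u$ is continuous with values in every $H^s$ and solves $\del_tu=\PP(f-u\cdot\nabla u)-\Lambda^{2\alpha}u$. It is therefore $C^1$ in time with values in these spaces, and \eqref{e:energy} holds with equality on every interval $[s,t]\subset(0,1]$. The three bounds above allow us to let $s\to0$, both in \eqref{e:energy} and in the weak formulation. The same argument applies to $\bar u$. Hence $u$ and $\bar u$ are distinct Leray--Hopf solutions of \eqref{e:ns}.
\end{proof}

\end{document}
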